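\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=30mm,bottom=30mm,left=25mm,right=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lul}{L^1_{\rm ul}}
\newcommand{\cLul}{\mathcal{L}^1_{\rm ul}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\nul}[1]{\|#1\|_{\rm ul}}

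\begin{document}

\title[Solvability of semilinear heat equations]{Necessary and sufficient conditions\\ on nonlinearities and singular initial functions\\ for semilinear heat equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study local in time nonnegative solutions of $\partial_tu=\Delta u+f(u)$ in $\RN$ with a singular initial function $u_0$, where $f$ is only assumed to be continuous, nonnegative and nondecreasing.
For radially nonincreasing $u_0$ we show that solvability is equivalent, up to a dilation by a factor depending only on $N$, to the solvability of a first order ordinary differential equation.
The same equation gives existence for all less concentrated initial functions.
For a convex function $J$ with a mild regularity property we then prove that the problem is solvable whenever $J(u_0)\in\cLul(\RN)$ if and only if
\[
\limsup_{\eta\to\infty}J'(\eta)\int_\eta^\infty\frac{f(\tau)J'(\tau)}{J(\tau)^{2+2/N}}\,d\tau<\infty.
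\]
This replaces the existence and nonexistence conditions of Miyamoto and Suzuki by one exact criterion.
We also determine the optimal Orlicz class for every $f$, and the optimal integrability condition for every doubly critical $f$.
For a class of convex nonlinearities containing powers and iterated exponentials, all admissible initial functions are characterized up to a dilation.
\end{abstract}

\maketitle

\section{Introduction and main results}
This paper deals with the local in time solvability of the Cauchy problem
\begin{equation}\label{P}
\begin{cases}
\partial_tu=\Delta u+f(u) & \textrm{in}\ \RN\times (0,T),\\
u(x,0)=u_0(x) & \textrm{in}\ \RN,
\end{cases}
\end{equation}
where $N\ge1$. Initial functions are always nonnegative, and our only standing assumption on the nonlinearity is
\begin{equation}\label{f}
f\in C[0,\infty)\ \textrm{is nonnegative and nondecreasing.}\tag{f}
\end{equation}

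Let $B_r:=B(0,r)$. Let $\Lul$ be the space of functions $g$ on $\RN$ with $\nul{g}:=\sup_{z}\int_{B(z,1)}|g|\,dx<\infty$, and let $\cLul$ be the closure in $\Lul$ of the bounded uniformly continuous functions.
We put $G_t(x):=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and
\[
S(t)g:=G_t*g,\qquad \calG[g](t):=\int_0^tS(t-s)g(s)\,ds,\qquad \calF[u](t):=S(t)u_0+\calG[f(u)](t).
\]
The notion of solution is that of \cite{MS}.

\begin{definition}\label{D1}
A solution of \eqref{P} is a nonnegative function $u\in L^\infty((0,T),\Lul)\cap L^\infty_{\rm loc}((0,T),L^\infty(\RN))$ such that $u=\calF[u]$ a.e.
We call $u_0\in\Lul$ \emph{admissible} if \eqref{P} has a solution for some $T>0$.
\end{definition}

For $f(u)=u^p$ with $p>1+2/N$, Weissler \cite{W80} identified $L^{N(p-1)/2}$ as the critical Lebesgue space.
For general $f$, Miyamoto--Suzuki \cite{MS} distinguish two questions:
\begin{enumerate}
\item[(A)] Which initial functions are admissible for a given $f$?
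\item[(B)] For which $f$ are all members of a given class admissible?
\end{enumerate}
Laister--Robinson--Sier\.z\c{e}ga--Vidal-L\'opez \cite{LRSV16} settled (B) for Lebesgue spaces.
To describe the results on (A), let $F(u):=\int_u^\infty d\tau/f(\tau)$, and let $X_q$ be the set of $f$ which are positive and $C^1$ on $(0,\infty)$ and satisfy $F<\infty$ and $f'(u)F(u)\to q$ as $u\to\infty$. Put
\[
J_\alpha(u):=F(u)^{-N/2}\bigl[\log\bigl(F(u)^{-N/2}+e\bigr)\bigr]^\alpha .
\]
The following endpoint results extend Fujishima--Ioku \cite{FI18} and Miyamoto \cite{M21}.

\begin{proposition}[{\cite[Theorems A and B]{MS}}]\label{PMS}
Let $f\in X_q$. Then $u_0$ is admissible in each of the following cases:
\begin{enumerate}
\item (Critical case) $q<1+N/2$ and $F(u_0)^{-N/2}\in\cLul$.
\item (Doubly critical case) $q=1+N/2$, $J_{N/2}(u_0)\in\cLul$ and
\[
\limsup_{u\to\infty}\,(f'(u)F(u)-q)\log\bigl(F(u)^{-N/2}+e\bigr)<N^2/4 .
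\]
\end{enumerate}
\end{proposition}

Under further assumptions on $f$, existence fails if the exponent $N/2$ is lowered; see \cite{FI18} and \cite[Theorem C]{MS}.
For a general condition $J(u_0)\in\cLul$, the existence and nonexistence results of \cite{MS} are separated by gaps, which are the subject of \cite[Problems 8.1--8.4]{MS}.

Sharper results have since been found for regular nonlinearities.
Fujishima--Hisa--Ishige--Laister determined the critical isolated singularities for $f$ comparable to $u^p(\log u)^\beta$ in \cite{FHIL23}, and for convex $f\in X_q$ with $q<1+N/2$ in \cite{FHIL24}.
The latter paper shows that dilations, rather than constant multiples, are the natural way to measure a singularity.
Ioku--Ishige--Kawakami \cite{IIK} treated $f(u)=u^{1+2/N}$ in weak Zygmund type spaces.
Fujishima--Hisa--Laister \cite{FHL} gave a sufficient condition for well-posedness in Orlicz spaces and found a critical Young function for a class of rapidly growing convex $f$.
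For pure powers, Diebou--Phuc \cite{DP} gave a capacitary characterization of the initial functions of global solutions, up to a constant multiple, which makes the duality criterion of Baras--Pierre \cite{BP85} explicit.

Our first result needs nothing beyond \eqref{f}: no convexity, no smoothness, no limit $q$, and not even $F<\infty$.
For $g\ge0$ and $0<r\le1$ we measure concentration by
\[
g^\#(r):=\sup\Bigl\{\frac1{|B_r|}\int_Eg\,dx\ \Big|\ |E|=|B_r|,\ E\subset B(z,1)\ \textrm{for some}\ z\in\RN\Bigr\}.
\]
Let $\calR$ be the set of nonnegative, radial and radially nonincreasing functions in $\Lul$.
If $\phi\in\calR$, then $\phi^\#(r)$ is the mean value of $\phi$ over $B_r$.
With $\phi\in\calR$ and $\lambda>0$ we associate the scalar equation
\begin{equation}\label{V}
Y(t)=y(t)+\lambda\int_0^t\Bigl(\frac st\Bigr)^{N/2}f(Y(s))\,ds,\qquad\textrm{where}\ \ y(t):=[S(t)\phi](0).\tag{V$_\lambda$}
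\end{equation}
We say that \eqref{V} is \emph{solvable} if it has a finite nonnegative solution on some interval $(0,T]$. Such a solution is continuous.
In terms of $m:=t^{N/2}(Y-y)$, \eqref{V} is the initial value problem
\[
m'=\lambda t^{N/2}f\bigl(y(t)+t^{-N/2}m\bigr),\qquad m(0)=0.
\]

\begin{maintheorem}[Reduction to a scalar equation]\label{THA}
There are constants $0<\lambda_0<\lambda_1$, depending only on $N$, such that the following hold for every $f$ satisfying \eqref{f} and every $\phi\in\calR$:
\begin{enumerate}
\item (Sufficiency) If $({\rm V}_{\lambda_1})$ is solvable, then every $u_0\in\Lul$ with $u_0^\#(r)\le\phi^\#(r)$ for all small $r>0$ is admissible.
\item (Necessity) If $\phi$ is admissible, then $({\rm V}_{\lambda_0})$ is solvable.
\end{enumerate}
\end{maintheorem}

A change of the time variable turns \eqref{V} for $\phi(\rho\,\cdot)$ into $({\rm V}_{\lambda/\rho^2})$ for $\phi$.
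Hence (i) and (ii) differ only by a dilation with the factor $(\lambda_1/\lambda_0)^{1/2}$, which integrability conditions do not see.
Since $u_0^\#\le\phi^\#$ when $\phi$ is the symmetric decreasing rearrangement of $u_0$, we obtain an exact statement.

\begin{corollary}\label{CA}
Let $\mathcal S$ be a set of nonnegative functions in $L^1(\RN)$ which is closed under dilations and under symmetric decreasing rearrangement.
Then all members of $\mathcal S$ are admissible if and only if $({\rm V}_1)$ is solvable for every $\phi\in\mathcal S\cap\calR$.
\end{corollary}

For the classes considered in \cite{MS} the criterion has a closed form. Suppose that
\begin{equation}\label{J1}
\begin{gathered}
J\in C[0,\infty)\ \textrm{is nonnegative and nondecreasing, and for some $k_0>0$}\\
\textrm{it is $C^1$ and convex on $[k_0,\infty)$ with $J(k_0)>0$ and $J'(k_0)>0$.}
\end{gathered}\tag{J1}
\end{equation}
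We define
\begin{equation}\label{Lambda}
\Lambda(f,J):=\limsup_{\eta\to\infty}J'(\eta)\int_\eta^\infty\frac{f(\tau)J'(\tau)}{J(\tau)^{2+2/N}}\,d\tau\in[0,\infty].
\end{equation}
For nonexistence we also use the condition that, for some $C_J>0$,
\begin{equation}\label{J2}
I(\eta):=\int_0^\eta J(\eta-\zeta)\zeta^{N/2-1}d\zeta\le C_JJ(\eta)\Bigl(\frac{J(\eta)}{J'(\eta)}\Bigr)^{N/2}\quad\textrm{for large}\ \eta.\tag{J2}
\end{equation}
We write $a\lesssim b$ if $a(u)\le Kb(u)$ for some $K$ and all large $u$, and $a\asymp b$ if $a\lesssim b\lesssim a$.
By Lemma~\ref{LJ}, \eqref{J2} holds if $J(2u)\lesssim J(u)$, and also if $\limsup_{u\to\infty}JJ''/J'^2<1+2/N$.

\begin{maintheorem}[Integrability conditions]\label{THB}
Suppose that $f$ satisfies \eqref{f} and $J$ satisfies \eqref{J1}.
\begin{enumerate}
\item (Existence) If $\Lambda(f,J)<\infty$ and $J(u_0)\in\cLul$, or if $\Lambda(f,J)=0$ and $J(u_0)\in\Lul$, then \eqref{P} has a solution with $\sup_{0<t<T}\nul{J(u(t))}<\infty$.
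\item (Characterization) If $J$ also satisfies \eqref{J2}, then
\begin{align*}
\textrm{every $u_0$ with $J(u_0)\in\cLul$ is admissible}\ &\Longleftrightarrow\ \Lambda(f,J)<\infty,\\
\textrm{every $u_0$ with $J(u_0)\in\Lul$ is admissible}\ &\Longleftrightarrow\ \Lambda(f,J)=0.
\end{align*}
\end{enumerate}
\end{maintheorem}

\begin{remark}\label{RB}
\mbox{}
\begin{enumerate}
\item The existence results of \cite{MS} are derived from \cite[Theorem 3.1]{MS}. In place of the expression in \eqref{Lambda}, that theorem uses $\tilde J(\eta)\int_\eta^\infty\tilde fJ'J^{-1-2/N}d\tau$, where $\tilde f$ and $\tilde J$ are the running suprema of $fJ^{-\theta}$ and $J'J^{\theta-1}$, $0<\theta\le1$.
Since $\tilde J(\eta)\tilde f(\tau)\ge J'(\eta)f(\tau)/J(\tau)$ for $\tau\ge\eta$, Theorem~\ref{THB}~(i) contains that theorem. Part (ii) says that no further weakening is possible.
\item Because $f$ is nondecreasing,
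\begin{equation}\label{Llow}
\Lambda(f,J)\ge\frac N{N+2}\limsup_{u\to\infty}\frac{f(u)J'(u)}{J(u)^{1+2/N}}.
\end{equation}
\item Theorem~\ref{THB}~(ii) is false without \eqref{J2}. Take $f\equiv1$, so that every $u_0\in\Lul$ is admissible. Letting $J'$ increase sharply on a sequence of short intervals, one obtains a smooth convex $J$ with $\limsup J'/J^{1+2/N}=\infty$. Then $\Lambda(f,J)=\infty$ by \eqref{Llow}.
\end{enumerate}
\end{remark}

Next we give an explicit threshold for each $f$. Let
\[
H(u):=1+\int_1^{\max\{u,1\}}\frac{f(\tau)}{\tau^{2+2/N}}\,d\tau,\qquad \Phi_f(u):=uH(u)^{N/2}.
\]
By a Young function we mean a convex function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$ and $\Phi\not\equiv0$.

\begin{maintheorem}[Optimal classes]\label{THC}
Suppose that $f$ satisfies \eqref{f}.
\begin{enumerate}
\item There is $C_0=C_0(N)\ge1$ such that $u_0\in\Lul$ is admissible if
\begin{equation}\label{C1}
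\limsup_{r\to0}r^N\Phi_f\bigl(C_0u_0^\#(r)\bigr)<1/C_0,
\end{equation}
while every admissible $\phi\in\calR$ satisfies
\begin{equation}\label{C2}
\limsup_{r\to0}r^N\Phi_f\bigl(\phi^\#(r)/C_0\bigr)\le C_0.
\end{equation}
\item Let $\Phi$ be any Young function. All $u_0$ such that $\Phi(\kappa u_0)\in\cLul$ for every $\kappa>0$ are admissible if and only if $\Phi_f(u)\le\Phi(Ku)$ for some $K>0$ and all large $u$.
\item Suppose that $f(2u)\lesssim f(u)$. Let $J\in C[0,\infty)$ be any nonnegative nondecreasing function with $u\lesssim J(u)$. All $u_0$ with $J(u_0)\in\cLul$ are admissible if and only if $\Phi_f\lesssim J$.
\end{enumerate}
\end{maintheorem}

\begin{remark}
\mbox{}
\begin{enumerate}
\item Every $f\in X_{1+N/2}$ is regularly varying by \cite[Theorem E]{MS}, so (iii) applies to it. Thus $\Phi_f(u_0)\in\cLul$ is the optimal integrability condition in the whole doubly critical case, with no assumption on the rate at which $f'F$ converges. It can be strictly weaker or strictly stronger than $J_{N/2}(u_0)\in\cLul$; see Example~3.
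\item Part (ii) extends the characterization of \cite{LRSV16} from powers to all Young functions. For $f(u)=u^{1+2/N}$, \eqref{C1} is a weak Zygmund type condition as in \cite{IIK}.
\end{enumerate}
\end{remark}

Admissibility of a nonradial function also depends on how its singularities are arranged in space.
Our last theorem takes this into account, for a smaller class of nonlinearities.
Let $p(u):=uf'(u)/f(u)$. We assume that there are $k_0\ge1$, $A\ge1$ and $p_0>1$ such that
\begin{equation}\label{f2}
\begin{gathered}
\textrm{$f$ is positive, convex and $C^1$ on $[k_0,\infty)$, and for $k_0\le u\le u'$}\\
p_0\le p(u)\le Ap(u'),\qquad f'(u')\le Af'(u)\ \ \textrm{if}\ f(u')\le2f(u).
\end{gathered}\tag{f2}
\end{equation}
This holds if $0\le ff''\lesssim f'^2$ for large $u$ and $p(u)$ either converges in $(1,\infty)$ or increases to $\infty$.
Examples are $u^a(\log u)^\beta$ and $\exp((\log u)^a)$ with $a>1$, $\exp(u^a)$ with $a>0$, and the iterated exponentials.

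\begin{maintheorem}[General initial functions]\label{THD}
Suppose that $f$ satisfies \eqref{f} and \eqref{f2}. For unbounded $u_0\in\Lul$ put $v(t):=S(t)u_0$ and
\[
\Gamma(u_0):=\limsup_{t\to0}\ p\bigl(\|v(t)\|_\infty\bigr)\left\|\frac{\calG[f(v)](t)}{1+v(t)}\right\|_\infty .
\]
There is $C=C(A,p_0)$ such that $u_0$ is admissible if $\Gamma(u_0)<1/C$ and is not admissible if $\Gamma(u_0)>C$.
\end{maintheorem}

Since $\Gamma(u_0(\rho\,\cdot))=\rho^{-2}\Gamma(u_0)$, some dilation of $u_0$ is admissible if and only if $\Gamma(u_0)<\infty$, and all dilations are admissible if and only if $\Gamma(u_0)=0$.
For pure powers, criteria of this type go back to \cite{BC98,KV99}.

\medskip
We now describe the methods and their origin.
The main new step is Theorem~\ref{THA}~(i).
Its proof uses no explicit supersolution. We propagate through the Picard iteration both the bound $\|u(t)\|_\infty\le Y(t)$ and a bound on the measure of each superlevel set.
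Where $\phi$ is almost flat, these sets are much larger than a ball of radius $\sqrt t$, and they produce more mass than \eqref{V} predicts.
Lemma~\ref{Lrho} shows that the surplus is compensated by the decrease of $y$ at slightly earlier times.

The supersolution in Theorem~\ref{THB}~(i) is the one of \cite{MS}, which develops \cite{RS13}; the improvement comes from estimating the source term level by level.
Integral inequalities with the kernel $(s/t)^{N/2}$ were derived from Jensen's inequality in \cite{HI18,MS} for particular convex $f$.
We obtain \eqref{V} from pointwise bounds instead, and analyze it using only the monotonicity of $f$ (Lemma~\ref{Lkey}).
As in \cite{LRSV16}, inadmissible functions are built from characteristic functions of balls. To reach rapidly growing $J$ we place each of them on top of a paraboloid.
Theorem~\ref{THD} uses a pointwise estimate in the spirit of \cite{BC98,GV20}, applied above a level and with an exponent that both depend on time.

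Section~2 contains examples and preliminaries.
The existence parts of Theorems~\ref{THA} and \ref{THB} are proved in Section~3, and the nonexistence parts in Section~4.
Theorems~\ref{THC} and \ref{THD} are proved in Sections~5 and 6.
Section~7 states what remains open.

\section{Examples and preliminaries}

\subsection{Example 1. $JJ''/J'^2\to\gamma\in(0,1]$}
Let $J$ satisfy \eqref{J1} and this limit relation. For large $\tau$ we have $1/J\le(2/\gamma)J''/J'^2$, and hence $J'(\eta)\int_\eta^\infty d\tau/J\le2/\gamma$.
Together with \eqref{Llow}, this shows that $\Lambda(f,J)$ is comparable to $\limsup fJ'/J^{1+2/N}$.
By Theorem~\ref{THB}, all $u_0$ with $J(u_0)\in\cLul$ are admissible if and only if $f=O(J^{1+2/N}/J')$. For $\Lul$ the condition is $f=o(J^{1+2/N}/J')$.
This removes the factors $J^{\mp\e}$ from \cite[Corollaries 3.2 and 4.3]{MS}.

\subsection{Example 2. $f\in X_q$, $1\le q<1+N/2$}
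The function $h:=F^{-N/2}$ satisfies $hh''/h'^2\to1-2(q-1)/N\in(0,1]$ and $fh'/h^{1+2/N}=N/2$. Thus $0<\Lambda(f,h)<\infty$.
In particular, $\cLul$ cannot be replaced by $\Lul$ in Proposition~\ref{PMS}~(i).

Let $J$ satisfy \eqref{J1} and \eqref{J2}. Then all $u_0$ with $J(u_0)\in\cLul$ are admissible if and only if $h\lesssim J$.
Indeed, if they are, then $1/f\gtrsim J'J^{-1-2/N}$ by \eqref{Llow}, and an integration gives $h\lesssim J$.
The converse follows from \eqref{small} and Theorem~\ref{TE} below, applied to $h$.

\subsection{Example 3. $f(u)=u^{1+2/N}\ell(u)$ for large $u$}
If $\ell(u)=(\log u)^\beta$, then
\[
\Phi_f(u)\asymp
\begin{cases}
u(\log u)^{N(\beta+1)/2}&\textrm{if}\ \beta>-1,\\
u(\log\log u)^{N/2}&\textrm{if}\ \beta=-1,\\
u&\textrm{if}\ \beta<-1,
\end{cases}
\]
in agreement with the critical singularities of \cite{FHIL23}.
For $\beta=-1$ the threshold lies strictly between $J_{N/2}\asymp u$ and all $J_\alpha$ with $\alpha>N/2$.

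If $\ell(u)=\exp((\log u)^a)$ with $0<a<1$, then $q=1+N/2$, $H(u)\asymp(\log u)^{1-a}\ell(u)$ and $F(u)\asymp u^{-2/N}/\ell(u)$.
Hence $\Phi_f\asymp J_{(1-a)N/2}$.
So every number in $(0,N/2)$ occurs as the threshold value of $\alpha$ for some doubly critical $f$, and the value $N/2$ in \cite[Table 1]{MS} is not universal.

\subsection{Preliminaries}
Unless otherwise stated, $C$ and $c$ are positive constants depending only on $N$. We use the standard estimates
\begin{equation}\label{LpLq}
\nul{S(t)g}\le\nul{g},\qquad\|S(t)g\|_\infty\le Ct^{-N/2}\nul{g}\quad(0<t\le1).
\end{equation}
Let $g\ge0$. The map $g\mapsto g^\#(r)$ is sublinear, $g^\#(r)$ is nonincreasing in $r$, and $r^Ng^\#(r)$ is nondecreasing. Moreover,
\begin{gather}
(S(t)g)^\#\le g^\#,\qquad \nul{g}/|B_1|\le g^\#(r)\le\nul{g}/|B_r|,\label{sharp1}\\
g^\#(r)\le\ell\ \Longrightarrow\ \nul{\chi_{\{g>\ell\}}}\le|B_r|.\label{sharp2}
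\end{gather}
The first inequality holds because $S(t)$ is an average of translations.
Approximating by bounded functions, we obtain from \eqref{LpLq} and \eqref{sharp1} that
\begin{equation}\label{small}
\lim_{t\to0}t^{N/2}\|S(t)g\|_\infty=0\quad\textrm{and}\quad\lim_{r\to0}r^Ng^\#(r)=0\qquad\textrm{if}\ 0\le g\in\cLul.
\end{equation}
Note that $\cLul$ contains $L^1(\RN)$ and the constants.

We recall the monotone iteration; see \cite{RS13}.
The functions $u^{(0)}:=0$, $u^{(n+1)}:=\calF[u^{(n)}]$ increase with $n$.
If they are bounded in the spaces of Definition~\ref{D1}, their limit is a solution by monotone convergence.
In particular, if $\bar u\ge0$ lies in these spaces and $\bar u\ge\calF[\bar u]$, then there is a solution $u\le\bar u$.
Taking $\bar u=\|u_0\|_\infty+1$, we see that bounded functions are admissible.
In the same way, a finite supersolution of \eqref{V} yields a solution.

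Put $P(s):=\int_{B_s}G_1\,dx$ and $Q:=1-P$. Then
\begin{equation}\label{PQ}
s^{-N}P(s)\ \textrm{is nonincreasing},\qquad P(s)\le\min\{1,s^N\},\qquad Q(s)\le Ce^{-s^2/8}.
\end{equation}
For $\phi\in\calR$ the set $\{\phi>\ell\}$ is, up to a null set, a centered ball of radius $R=R(\ell)\in[0,\infty]$. Therefore
\begin{equation}\label{layer}
y(t)=\int_0^\infty P\bigl(R/\sqrt t\bigr)\,d\ell,\qquad\phi^\#(r)=\int_0^\infty\min\{1,(R/r)^N\}\,d\ell.
\end{equation}
In particular $y$ is continuous and nonincreasing, and $y(t)\to\infty$ as $t\to0$ if $\phi$ is unbounded.

\begin{lemma}\label{LJ}
Let $J$ satisfy \eqref{J1}. Then \eqref{J2} holds if $J(2u)\lesssim J(u)$, or if $J$ is $C^2$ for large $u$ and $\limsup JJ''/J'^2<1+2/N$.
\end{lemma}
\begin{proof}
In the first case $\eta J'(\eta)\le J(2\eta)\lesssim J(\eta)$, while $I(\eta)\le CJ(\eta)\eta^{N/2}$.
In the second case $J^{-\kappa}$ is convex on some $[k_1,\infty)$, $k_1\ge k_0$, for some $\kappa\in(0,2/N)$. Its tangent line at $\eta$ gives
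\[
J(\eta-\zeta)\le J(\eta)\bigl(1+\kappa\zeta J'(\eta)/J(\eta)\bigr)^{-1/\kappa}\quad\textrm{for}\ 0<\zeta<\eta-k_1.
\]
Since $1/\kappa>N/2$, the integral over $(0,\eta-k_1)$ satisfies the required bound.
For large $\eta$, the integral over $(\eta-k_1,\eta)$ is at most a fixed multiple of that over $(\eta-2k_1,\eta-k_1)$.
\end{proof}

\section{Existence}

We first prepare the proof of Theorem~\ref{THA}~(i).
Suppose that $({\rm V}_{\lambda_1})$ is solvable, with $\lambda_1$ to be chosen below, and that $u_0^\#\le\phi^\#$ on $(0,r_0]$, $r_0\le1$.
If $f\equiv0$ there is nothing to prove, and if $\phi$ is bounded then so is $u_0$. So we assume that $f\not\equiv0$ and that $\phi$ is unbounded.

Replacing $t$ by $t/16$ in a solution of $({\rm V}_{\lambda_1})$, we obtain a function $Y$ such that
\[
Y(t)=y(t/16)+\frac{\lambda_1}{16}\int_0^t(s/t)^{N/2}f(Y(s))\,ds\quad\textrm{for small}\ t>0.
\]
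All indices below are at least $j_0$, where $j_0$ is large. Put
\[
t_j:=4^{-j},\qquad I_j:=(t_{j+1},t_j],\qquad a_j:=\int_{I_j}f(Y(s))\,ds,\qquad e_j:=\sum_{i>j}2^{-N(i-j)}a_i .
\]
If $t\in I_j$ and $s\in I_i$, then $(s/t)^{N/2}\ge2^{-N(i-j+1)}$. With $K:=2^{-N-4}\lambda_1$ we thus have
\begin{equation}\label{Ylow}
Y(t)\ge y(t_{j+2})+K\Bigl(e_j+\int_{t_{j+1}}^tf(Y(s))\,ds\Bigr)\quad\textrm{for}\ t\in I_j.
\end{equation}
Let $Y_j$ be the value of $Y$ at a point of $I_j$ where $f(Y)$ does not exceed its mean over $I_j$. Then
\begin{equation}\label{Yj}
t_{j+1}f(Y_j)\le a_j,\qquad Y_j\ge y(t_{j+2})+Ke_j.
\end{equation}
The sequence $Y_j$ need not be monotone.

Fix $L=L(N)\ge2$ with $P(L/2)\ge1/2$, and let $\kappa\ge1$ be a constant to be chosen.
Let $\rho_j$ be the least $\rho\ge L2^{-j}$ such that
\begin{equation}\label{rho}
\phi^\#(\rho)\le y(t_j)+\kappa e_j.
\end{equation}
Since $y(t_j)\to\infty$, $\rho_j$ exists and $\rho_j\le r_0$ if $j_0$ is large.

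\begin{lemma}\label{Lrho}
Let $D_j:=y(t_{j+2})-y(t_{j+1})$. Then
\[
2^{Nj}\sum_{i\ge j+3}a_{i+1}\rho_i^N\le Ce_j+C\kappa^{-1}D_j .
\]
\end{lemma}
\begin{proof}
The indices with $\rho_i=L2^{-i}$ contribute at most $(2L)^Ne_j$.
Let $\rho_i>L2^{-i}$. By continuity, equality holds in \eqref{rho} for the index $i$ at $\rho=\rho_i$.
If $R\le\rho_i/2$, then \eqref{PQ} gives
\[
P(2^iR)\ge P(2^{i-1}\rho_i)(2R/\rho_i)^N\ge(R/\rho_i)^N.
\]
Hence, by \eqref{layer},
\[
\kappa e_i=\phi^\#(\rho_i)-y(t_i)\le\int_{\{\rho_i/2<R<\infty\}}Q(2^iR)\,d\ell .
\]
Since $a_{i+1}\le2^Ne_i$ and $\rho_i/2>2^{-i}$, it follows that
\begin{equation}\label{flat}
2^{Nj}a_{i+1}\rho_i^N\le\frac{4^N}\kappa\int_{\{2^{-i}<R<\infty\}}(2^jR)^NQ(2^iR)\,d\ell .
\end{equation}
For $n\ge3$ and $s>0$ we have $Q(2^ns)\le Ce^{-4s^2}e^{-4^ns^2/16}$. Therefore
\[
\sum_{n\ge3,\ 2^ns>1}s^NQ(2^ns)\le Cs^Ne^{-4s^2}\le C\bigl(P(4s)-P(2s)\bigr).
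\]
We use this with $s=2^jR$ and $n=i-j$. By \eqref{layer}, the sum over $i\ge j+3$ of the right hand sides of \eqref{flat} is at most $C\kappa^{-1}D_j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THA}~(i)]
Let $\mathcal X$ be the set of measurable $u\ge0$ on $\RN\times(0,t_{j_0}]$ such that
\begin{align}
u(x,t)&\le Y(t)&&\textrm{for}\ x\in\RN,\ 0<t\le t_{j_0},\label{X1}\\
u(t)^\#(\rho_j)&\le Y_j&&\textrm{for}\ j\ge j_0,\ 0<t\le t_{j+1}.\label{X2}
\end{align}
It suffices to prove $\calF[\mathcal X]\subset\mathcal X$.
Indeed, all iterates $u^{(n)}$ then belong to $\mathcal X$. By \eqref{X1}, \eqref{X2} with $j=j_0$, and \eqref{sharp1}, they are bounded in the spaces of Definition~\ref{D1} with $T=t_{j_0+1}$.

\emph{Step 1. The nonlinear term.}
Let $u\in\mathcal X$ and fix $j\ge j_0$. For $s>t_{j+4}$ we use $f(u(s))\le f(Y(s))$ and put $g(s):=0$.
For $s\in I_l$ with $l\ge j+4$ we have
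\[
f(u(s))\le f(Y_{j+3})+g(s),\qquad g(s):=\sum_{i=j+3}^{l-2}f(Y_{i+1})\chi_{\{u(s)>Y_i\}}+f(Y(s))\chi_{\{u(s)>Y_{l-1}\}}.
\]
To see this at a point where $u(s)>Y_{j+3}$, take the largest $i\in[j+3,l-1]$ with $u(s)>Y_i$. If $i<l-1$, then $u(s)\le Y_{i+1}$. If $i=l-1$, we use \eqref{X1}.

The set $\{u(s)>Y_i\}$ occurs in $g(s)$ only when $s\le t_{i+1}$, so \eqref{X2} and \eqref{sharp2} apply to it.
By \eqref{Yj} and Lemma~\ref{Lrho},
\begin{equation}\label{gest}
2^{Nj}\int_0^{t_{j+4}}\nul{g(s)}\,ds\le2^{Nj}\sum_{i\ge j+3}\bigl(t_{i+2}f(Y_{i+1})+a_{i+1}\bigr)|B_{\rho_i}|\le Ce_j+C\kappa^{-1}D_j.
\end{equation}
The terms which are constant in $x$ have, over $(0,t_{j+1}]$, the integral
\[
t_{j+4}f(Y_{j+3})+a_{j+3}+a_{j+2}+a_{j+1}\le Ce_j .
\]
If $t\in I_j$ and $s\le t_{j+4}$, then $\|S(t-s)g(s)\|_\infty\le C2^{Nj}\nul{g(s)}$ by \eqref{LpLq}.
For all $s<t$ we have $(S(t-s)g(s))^\#(\rho_j)\le C2^{Nj}\nul{g(s)}$ by \eqref{sharp1}.
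Thus \eqref{gest} gives a constant $C_1=C_1(N)\ge1$, independent of $\kappa$ and $K$, such that
\begin{align}
\|\calG[f(u)](t)\|_\infty&\le\int_{t_{j+1}}^tf(Y(s))\,ds+C_1e_j+C_1\kappa^{-1}D_j&&\textrm{for}\ t\in I_j,\label{N1}\\
\calG[f(u)](t)^\#(\rho_j)&\le C_1e_j+C_1\kappa^{-1}D_j&&\textrm{for}\ t\le t_{j+1}.\label{N2}
\end{align}
We choose $\kappa:=C_1$, and we take $\lambda_1=\lambda_1(N)$ so large that $K\ge2C_1$.

\emph{Step 2. The linear term.}
The function $G_t\chi_{B_{r_0}}$ is a superposition of characteristic functions of centered balls of radius at most $r_0$. Hence $(G_t\chi_{B_{r_0}})*u_0\le y(t)$.
The remaining part of $S(t)u_0$ is at most $2^{N/2}e^{-r_0^2/8t}\|S(2t)u_0\|_\infty=o(t)$.
On the other hand, $\liminf_{j\to\infty}e_j/t_j>0$, because $Y(t)\to\infty$ as $t\to0$ and $f\not\equiv0$.
So, for large $j_0$,
\begin{equation}\label{L1}
\|S(t)u_0\|_\infty\le y(t_{j+1})+e_j\quad\textrm{for}\ t\in I_j.
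\end{equation}
By \eqref{sharp1} and \eqref{rho} we also have, for all $t>0$,
\begin{equation}\label{L2}
(S(t)u_0)^\#(\rho_j)\le\phi^\#(\rho_j)\le y(t_{j+1})+C_1e_j.
\end{equation}

\emph{Step 3. Conclusion.}
Recall that $y(t_{j+1})+D_j=y(t_{j+2})$.
By \eqref{N1}, \eqref{L1} and \eqref{Ylow}, $\calF[u]$ satisfies \eqref{X1}.
By \eqref{N2}, \eqref{L2} and \eqref{Yj}, it satisfies \eqref{X2}.
\end{proof}

By \eqref{LpLq} and \eqref{small}, Theorem~\ref{THB}~(i) is a consequence of the following quantitative statement.

\begin{theorem}\label{TE}
There is $c_0=c_0(N)>0$ with the following property. Let $J$ satisfy \eqref{J1}, let $\Lambda(f,J)<\infty$ and let $J(u_0)\in\Lul$. If
\[
\Lambda(f,J)\Bigl(\limsup_{t\to0}t^{N/2}\|S(t)J(u_0)\|_\infty\Bigr)^{2/N}<c_0,
\]
then \eqref{P} has a solution with $\sup_{0<t<T}\nul{J(u(t))}<\infty$.
\end{theorem}
\begin{proof}
Take $\Lambda'>\Lambda(f,J)$ and $\e>\limsup_{t\to0}t^{N/2}\|S(t)J(u_0)\|_\infty$ with $\Lambda'\e^{2/N}<c_0$.
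Let $k\ge k_0$ be large. The inverse $\psi:=J^{-1}$ is concave on $[J(k),\infty)$, and $g:=f\circ\psi$ is nondecreasing. The substitution $\sigma=J(\tau)$ in \eqref{Lambda} gives
\begin{equation}\label{gpsi}
\int_W^\infty g(\sigma)\sigma^{-2-2/N}d\sigma\le\Lambda'\psi'(W)\quad\textrm{for}\ W\ge J(k).
\end{equation}
Put $w(t):=S(t)J(\max\{u_0,k\})$ and $\bar u:=\psi(2w)$.
Since $w(t)\le S(t)J(u_0)+J(k)$, we have $w(t)\le\e t^{-N/2}$ on some interval $(0,T)$.
Since $\psi$ is concave, $\bar u$ lies in the spaces of Definition~\ref{D1}.

Fix $(x,t)$ with $t<T$ and put $W:=w(x,t)$. For $0<s<t$,
\[
f(\bar u(s))\le g(2W)+\sum_{i\ge0}g(2^{i+2}W)\chi_{\{w(s)>2^iW\}}.
\]
Since $S(t-s)w(s)=w(t)$, we have $[S(t-s)\chi_{\{w(s)>2^iW\}}](x)\le2^{-i}$.
The set $\{w(s)>2^iW\}$ is empty for $s\ge(\e/(2^iW))^{2/N}$, and $t\le(\e/W)^{2/N}$. Hence, by \eqref{gpsi},
\begin{align*}
\calG[f(\bar u)](x,t)&\le2\e^{2/N}W\sum_{i\ge0}\frac{g(2^{i+2}W)}{(2^iW)^{1+2/N}}\le C\e^{2/N}W\int_{4W}^\infty\frac{g(\sigma)}{\sigma^{2+2/N}}\,d\sigma\\
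&\le Cc_0W\psi'(4W)\le\psi(2W)-\psi(W),
\end{align*}
provided that $Cc_0\le1$. Jensen's inequality gives $[S(t)u_0](x)\le\psi(W)$. Thus $\calF[\bar u]\le\bar u$.
The resulting solution satisfies $J(u)\le2w$, and the bound follows from \eqref{LpLq}.
\end{proof}

\section{Nonexistence}

Theorem~\ref{THA}~(ii) is contained in the next proposition.

\begin{proposition}\label{PN}
There is $\lambda_0=\lambda_0(N)>0$ with the following property. If $u_0$ is admissible, then there are $T>0$ and $K_0>0$ such that, whenever $\phi\in\calR$ and $\phi(\cdot-z)\le u_0$ for some $z\in\RN$, the equation $({\rm V}_{\lambda_0})$ has a solution on $(0,T]$ with $Y(T)\le K_0$.
\end{proposition}
\begin{proof}
Let $u$ be a solution. Replacing $u$ by $\calF[u]$, we may assume that $u=\calF[u]$ at every point.
Fix $t_*>0$ with $K_0:=1+\|u(t_*)\|_\infty<\infty$. After a translation, $z=0$.
We claim that, for $|x|\le\sqrt t$ and $0<s<t$,
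\begin{equation}\label{low}
[S(t)\phi](x)\ge y(100t),\qquad[S(t-s)\chi_{B_{\sqrt s}}](x)\ge c(s/t)^{N/2}.
\end{equation}
By \eqref{layer} and scaling, the first inequality reduces to $[S(1)\chi_{B_R}](x)\ge P(R/10)$ for $|x|\le1$.
If $R\ge2$, this follows from $B(x,R/2)\subset B_R$.
If $R<2$, the left side is at least $(4\pi)^{-N/2}e^{-9/4}|B_R|\ge(400\pi)^{-N/2}|B_R|\ge P(R/10)$.

For the second inequality, note that ${\rm dist}(x,B_{\sqrt s})\le\sqrt t-\sqrt s\le\sqrt{t-s}$.
Hence $B_{\sqrt s}\cap B(x,2\sqrt{t-s})$ contains a ball of radius $\frac12\min\{\sqrt s,\sqrt{t-s}\}$, and on it $G_{t-s}(x-\cdot)\ge c(t-s)^{-N/2}$. This proves \eqref{low}.

With $c$ from \eqref{low}, define
\[
Z_0:=0,\qquad Z_{n+1}(t):=y(100t)+c\int_0^t(s/t)^{N/2}f(Z_n(s))\,ds\quad(0<t\le t_*).
\]
By induction, $Z_n\le Z_{n+1}$ and $u(x,t)\ge Z_n(t)$ for $|x|\le\sqrt t$.
In particular $Z_n(t_*)\le K_0$, so the integrals $\int_0^{t_*}s^{N/2}f(Z_n)\,ds$ are bounded.
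Thus $Z:=\lim Z_n$ is finite on $(0,t_*]$, and $Y(t):=Z(t/100)$ solves $({\rm V}_{c/100})$ on $(0,100t_*]$.
\end{proof}

The following lemma turns \eqref{V} into a bound for $f$.

\begin{lemma}\label{Lkey}
Let $Y$ solve $({\rm V}_{\lambda_0})$ on $(0,T]$. Suppose that $k>Y(T)$, $M>0$, $b>0$, $0<t_0<T$ and
\begin{equation}\label{ylow}
y(t)\ge k+Mt^{-N/2}-bt\quad\textrm{for}\ t_0\le t\le T.
\end{equation}
If $0<\zeta_1<\zeta_2\le Mt_0^{-N/2}-bt_0$, then
\[
\int_{\zeta_1}^{\zeta_2}\frac{f(k+\zeta)}{\zeta^{2+2/N}}\,d\zeta\le C\bigl(M^{-2/N}+b\zeta_1^{-1-2/N}\bigr).
\]
\end{lemma}
\begin{proof}
On $[t_0,T]$ define the $C^1$ functions
\[
m(t):=M+\lambda_0\int_{t_0}^ts^{N/2}f(Y(s))\,ds,\qquad z(t):=t^{-N/2}m(t)-bt.
\]
Then $k+z\le Y$, $z(t_0)\ge\zeta_2$, $z(T)<0$ and
\begin{equation}\label{zode}
z'=\lambda_0f(Y)-\frac N{2t}z-\Bigl(1+\frac N2\Bigr)b.
\end{equation}
For $\zeta\in(\zeta_1,\zeta_2)$ let $t_\zeta$ be the last time at which $z=\zeta$. Then $z'(t_\zeta)\le0$.

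If $\zeta\le bt_\zeta$, then \eqref{zode} gives $\lambda_0f(k+\zeta)\le(N+1)b$. These values of $\zeta$ contribute at most $Cb\zeta_1^{-1-2/N}$ to the integral.

All other values lie in $z(E)$, where $E:=\{t\mid z'(t)\le0,\ z(t)>bt\}$.
On $E$ we have $|z'|\le(N+1)z/t$ by \eqref{zode}. We also have $m\le2t^{N/2}z$ and $\lambda_0f(k+z)\le t^{-N/2}m'$ there.
By the one dimensional area formula,
\begin{align*}
\int_{z(E)}\frac{f(k+\zeta)}{\zeta^{2+2/N}}\,d\zeta&\le\int_E\frac{f(k+z)|z'|}{z^{2+2/N}}\,dt\le C\int_E\frac{m'}{(t^{N/2}z)^{1+2/N}}\,dt\\
&\le C\int_{t_0}^T\frac{m'}{m^{1+2/N}}\,dt\le CM^{-2/N}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THB}~(ii)]
In view of (i), we only have to construct inadmissible functions.
In this proof constants may depend on $N$ and $J$. We write $\Lambda:=\Lambda(f,J)$ and $\delta(\eta):=J(\eta)/J'(\eta)$.

\emph{Step 1.} We show that there is $\kappa>0$ such that
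\begin{equation}\label{Jreg}
J\bigl(\eta+4\kappa\delta(\eta)\bigr)\le2J(\eta)\quad\textrm{for large}\ \eta.
\end{equation}
By convexity $\delta(\eta)\le\eta+\delta(k_0)$, so $\eta-\delta(\eta)/2\to\infty$. For large $\eta$, convexity also gives $J\ge J(\eta)/2$ on $[\eta-\delta(\eta)/2,\eta]$.
Define $\eta'$ by $J(\eta')=2J(\eta)$. Then $\delta(\eta')/2\le\eta'-\eta\le\delta(\eta)$.
Keeping in $I(\eta')$ only those $\zeta$ with $\eta-\delta(\eta)/2\le\eta'-\zeta\le\eta-\delta(\eta)/4$, we find $I(\eta')\ge cJ(\eta)\delta(\eta)^{N/2}$.
Now \eqref{J2} at $\eta'$ gives $\delta(\eta')\ge c\delta(\eta)$. Hence $\eta'-\eta\ge c\delta(\eta)$, which is \eqref{Jreg}.

\emph{Step 2.} We call a bounded interval $[\eta_1,\eta_2]\subset[k_0,\infty)$ a \emph{block} if $J'(\eta_2)\le2J'(\eta_1)$. Its \emph{weight} is
\[
\beta:=J'(\eta_1)\int_{\eta_1}^{\eta_2}fJ'J^{-2-2/N}d\tau .
\]
Suppose that all blocks with large $\eta_1$ have weight at most $\beta_0$.
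For large $\eta$, cut $[\eta,\infty)$ at points where $J'=2^iJ'(\eta)$, $i\ge1$; an unbounded last piece is an increasing union of blocks.
Summing over the pieces, we get $\Lambda\le\sum_{i\ge0}2^{-i}\beta_0=2\beta_0$.
Consequently, for each $\beta_0<\Lambda/2$ there are blocks with $\beta>\beta_0$ and with $\eta_1$ arbitrarily large.

\emph{Step 3.} Let $\e>0$, and let $[\eta_1,\eta_2]$ be a block with $\eta_1$ large. Put
\[
a:=J'(\eta_1),\qquad\zeta_1:=\delta(\eta_1)/2,\qquad k:=\eta_1-\zeta_1,\qquad\zeta_2:=\eta_2-k.
\]
Since $J(\eta_1)=2a\zeta_1$ and $a\le J'\le2a$ on the block,
\begin{equation}\label{Jlin}
a\zeta\le J(k+\zeta)\le2a\zeta\quad\textrm{for}\ \zeta_1\le\zeta\le\zeta_2.
\end{equation}
In particular $\delta(\eta_2)\ge\zeta_2/2$, and \eqref{Jreg} gives $J(k+(1+2\kappa)\zeta_2)\le4a\zeta_2$.
Define $L$ by $P(L)=(1+\kappa)/(1+2\kappa)$, and put
\begin{gather*}
t_0:=\Bigl(\frac\e{a\zeta_2}\Bigr)^{2/N},\qquad b:=\kappa\zeta_1^{1+2/N}\Bigl(\frac a\e\Bigr)^{2/N},\qquad M:=(1+\kappa)\frac\e a,\\
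\phi(x):=\Bigl(k-\frac{b|x|^2}{2N}\Bigr)_++(1+2\kappa)\zeta_2\,\chi_{B_{L\sqrt{t_0}}}(x).
\end{gather*}
Then $\phi\in\calR$ has compact support. By \eqref{J2} we have $I(k)\le I(\eta_1)\le Ca\zeta_1^{1+N/2}$, and hence
\begin{equation}\label{cost}
\int_{\{\phi>0\}}J(\phi)\,dx\le4a\zeta_2|B_{L\sqrt{t_0}}|+Cb^{-N/2}I(k)\le C\e.
\end{equation}

For $t\ge t_0$, \eqref{PQ} gives $P(L\sqrt{t_0/t})\ge P(L)(t_0/t)^{N/2}$. Since $\int|x|^2G_t\,dx=2Nt$, the function $\phi$ satisfies \eqref{ylow}.
Moreover $Mt_0^{-N/2}=(1+\kappa)\zeta_2$ and $bt_0\le\kappa\zeta_2$.

Suppose that a translate of $\phi$ lies below an admissible $u_0$, and let $T$ and $K_0$ be as in Proposition~\ref{PN}.
If $k>K_0$ and $t_0<T$, then \eqref{Jlin} and Lemma~\ref{Lkey} give
\begin{equation}\label{beta}
\beta\le2a^{-2/N}\int_{\zeta_1}^{\zeta_2}\frac{f(k+\zeta)}{\zeta^{2+2/N}}\,d\zeta\le C_*\e^{-2/N},
\end{equation}
where $C_*$ depends only on $N$ and $J$.
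If $\eta_1\to\infty$ and $\e$ stays bounded, then $k\to\infty$ and $t_0\le(2\e/J(\eta_1))^{2/N}\to0$, so both conditions are eventually met.

\emph{Step 4.} Let $\Lambda=\infty$ and $\e_n:=2^{-n}$.
By Step~2 there are blocks tending to infinity with weights $\beta_n>C_*\e_n^{-2/N}$.
Let $\phi_n$ be the corresponding functions of Step~3, and put $u_0:=\sup_n\phi_n$.
By \eqref{cost}, $J(u_0)-J(0)\in L^1(\RN)$, and so $J(u_0)\in\cLul$.
If $u_0$ were admissible, \eqref{beta} would hold for large $n$, a contradiction.

Let $\Lambda>0$. Fix $\e$ with $C_*\e^{-2/N}<\Lambda/2$, and take blocks tending to infinity with weights $\beta_n>C_*\e^{-2/N}$.
Let $u_0$ be a sum of translates of the corresponding $\phi_n$ whose supports are at mutual distance greater than $2$.
Then $J(u_0)\in\Lul$ by \eqref{cost}, and \eqref{beta} again shows that $u_0$ is not admissible.
\end{proof}

\section{Solvability in Orlicz classes}

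\begin{proof}[\bf Proof of Theorem~\ref{THC}~(i)]
Both assertions remain true when $C_0$ is increased, and both are trivial for bounded functions.

\emph{Sufficiency.}
If $H$ is bounded, then $\Lambda(f,J)=0$ for $J(u)=u$, and every $u_0\in\Lul$ is admissible by Theorem~\ref{THB}~(i).
Let $H$ and $u_0$ be unbounded. Then \eqref{C1} implies $r^Nu_0^\#(r)\to0$.
Define $\mu$ on $(0,|B_1|]$ by $\mu(|B_r|):=|B_r|u_0^\#(r)$. It is nondecreasing, and $\mu(s)/s$ is nonincreasing.
Thus $\mu(s')\le(1+s'/s)\mu(s)$ for all $s,s'$, and the least concave majorant of $\mu$ is at most $2\mu$.
This majorant is nondecreasing and vanishes at $0$, so it has the form $|B_r|\mapsto\int_{B_r}\phi\,dx$ with $\phi\in\calR$ supported in $\overline{B_1}$.
Hence $u_0^\#\le\phi^\#\le2u_0^\#$. By \eqref{PQ} and \eqref{layer},
\[
y(t)\le\phi^\#(\sqrt t)\le2u_0^\#(\sqrt t)\quad\textrm{for}\ 0<t\le1.
\]

Let $\e>0$. Define the decreasing function $\tau(\eta)$ by $\tau(\eta)^{N/2}\Phi_f(4\eta)=\e$, and let $Z$ be its inverse.
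If $C_0\ge\max\{16,1/\e\}$, then \eqref{C1} gives $y(t)\le Z(t)/2$ for small $t$.
Let $t=\tau(\eta)$ with $\eta\ge1$, and put $H_i:=H(2^i\eta)$.
Since $f$ is nondecreasing, $f(2^{i+1}\eta)(2^{i+2}\eta)^{-1-2/N}\le2(H_{i+2}-H_{i+1})$. Therefore
\begin{align*}
\int_0^ts^{N/2}f(Z(s))\,ds&\le\sum_{i\ge0}f(2^{i+1}\eta)\tau(2^i\eta)^{1+N/2}\le2\e^{1+2/N}\sum_{i\ge0}\frac{H_{i+2}-H_{i+1}}{H_{i+2}^{1+N/2}}\\
&\le2\e^{1+2/N}\Bigl(H_2^{-N/2}+\int_{H_2}^\infty\frac{d\sigma}{\sigma^{1+N/2}}\Bigr)\le24\e^{2/N}t^{N/2}Z(t),
\end{align*}
where we used $\e H_2^{-N/2}=4\eta t^{N/2}$.
Choose $\e$ with $48\lambda_1\e^{2/N}=1$. Then $Z$ is a supersolution of $({\rm V}_{\lambda_1})$ for small $t$, and Theorem~\ref{THA}~(i) applies.

\emph{Necessity.}
Let $\phi\in\calR$ be admissible and unbounded. Let $Y$ solve $({\rm V}_{\lambda_0})$ on $(0,T]$, and put $k:=Y(T)+1$.
Since $y(t)\to\infty$ as $t\to0$, there is $b>0$ such that $y(t)\ge2k-2bt$ for all $t>0$.
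For $t\ge r^2$ we also have
\[
y(t)\ge(4\pi t)^{-N/2}e^{-1/4}\int_{B_r}\phi\,dx=2Mt^{-N/2},\qquad M:=c_1r^N\phi^\#(r),
\]
with $c_1=c_1(N)$. The mean of these two bounds is \eqref{ylow} with $t_0=r^2$.
For small $r$ we can apply Lemma~\ref{Lkey} with $\zeta_1=1$ and $\zeta_2=c_1\phi^\#(r)/2$. Since $f(k+\zeta)\ge f(\zeta)$,
\[
H(\zeta_2)\le1+C(M^{-2/N}+b).
\]
As $r\to0$ we have $M\to0$, while $b$ is fixed. Hence $r^N\Phi_f(\zeta_2)=\frac12MH(\zeta_2)^{N/2}$ has upper limit at most $C$, which is \eqref{C2}.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THC}~(ii) and (iii)]
In the case (iii), $f(2u)\lesssim f(u)$ implies $\Phi_f(2u)\lesssim\Phi_f(u)$.

Suppose that the stated condition on $\Phi_f$ holds and that $u_0$ belongs to the stated class.
In both cases $\Phi_f(2C_0u_0)\le g$ for some $g\in\cLul$.
The convex function $\Psi(u):=\int_0^uH^{N/2}d\tau$ satisfies $\Psi(u)\le\Phi_f(u)\le\Psi(2u)$. By Jensen's inequality,
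\[
\Phi_f\bigl(C_0u_0^\#(r)\bigr)\le\Psi\bigl(2C_0u_0^\#(r)\bigr)\le g^\#(r).
\]
Thus \eqref{C1} follows from \eqref{small}.

Suppose that the condition fails.
In the case (ii) we can choose $\eta_n\ge n$ with $\Phi_f(\eta_n)\ge\Phi(4^nn\eta_n)\ge4^n\Phi(n\eta_n)$.
In the case (iii) we can choose $\eta_n\ge n$ with $\Phi_f(\eta_n)\ge4^nJ(C_0\eta_n)$.
Define $r_n$ by $r_n^N\Phi_f(\eta_n)=2^n$, so that $r_n\to0$, and put
\[
\phi:=\sup_nC_0\eta_n\chi_{B_{r_n}}.
\]
In the case (ii), $\int\Phi(\kappa\phi)\,dx\le\sum_n\Phi(\kappa C_0\eta_n)|B_{r_n}|<\infty$ for every $\kappa>0$.
In the case (iii), $\int_{\{\phi>0\}}J(\phi)\,dx\le|B_1|\sum_n2^{-n}$.
So $\phi\in\calR$ belongs to the stated class. It is not admissible, because $r_n^N\Phi_f(\phi^\#(r_n)/C_0)\ge2^n$ contradicts \eqref{C2}.
\end{proof}

\section{General initial functions}

The next lemma is a parabolic form of the estimates in \cite{BC98,GV20}. We include a proof.

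\begin{lemma}\label{LBC}
Let $u_0\in\Lul$, $u_0\not\equiv0$, $v(t):=S(t)u_0$ and $\gamma>1$. Let $g,u\ge0$ be measurable on $\RN\times(0,T)$, and suppose that $\infty>u\ge v+\calG[g\,(u/v)^\gamma]$ a.e. Then $\calG[g]\le v/(\gamma-1)$ in $\RN\times(0,T)$.
\end{lemma}
\begin{proof}
By monotone convergence we may assume that $g$ is bounded and has compact support in $\RN\times(0,T)$.
Then $\omega:=\calG[g]/v$ is continuous, and $\omega\le t\|g/v\|_\infty$ because $\calG[v]=tv$.
If $\Theta\in C^2[0,\infty)$ is convex and nondecreasing with $\Theta(0)=0$, then
\begin{equation}\label{Theta}
v\,\Theta(\omega)\le\calG[g\,\Theta'(\omega)].
\end{equation}
Indeed, for smooth $g$ both sides are bounded and vanish for small $t$, and
\[
(\partial_t-\Delta)\bigl(v\Theta(\omega)\bigr)=g\Theta'(\omega)-v\Theta''(\omega)|\nabla\omega|^2,
\]
so the maximum principle applies. The general case follows by mollifying $g$ and using dominated convergence.

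Let $\Theta_0:=0$ and $\Theta_{n+1}(s):=\int_0^s(1+\Theta_n)^\gamma d\sigma$.
By \eqref{Theta} and induction, $u\ge v(1+\Theta_n(\omega))$ a.e.
The $\Theta_n$ are the Picard iterates for $\Theta'=(1+\Theta)^\gamma$, $\Theta(0)=0$. Hence $\Theta_n(s)\to\infty$ for $s\ge1/(\gamma-1)$.
Therefore $\omega\le1/(\gamma-1)$ a.e., and by continuity everywhere.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{THD}]
Here $C$ depends only on $A$ and $p_0$. Put $V(t):=\|v(t)\|_\infty$, so that $V(t)\to\infty$ as $t\to0$.
By \eqref{f2}, $f(u)/u$ increases to $\infty$ on $[k_0,\infty)$.
For $k\ge k_0$ the function $(f-f(k))_+$ is convex on $[0,\infty)$, so Jensen's inequality gives
\begin{equation}\label{Jen}
t\bigl(f(v(t))-f(k)\bigr)\le\calG[f(v)\chi_{\{v\ge k\}}](t).
\end{equation}

\emph{Necessity.}
Let $u$ be a solution. Fix a small $t$ and write $V=V(t)$.
There is $k\in[V/2,V]$ with $f(k)=f(V)/2$. By \eqref{f2}, $f'(k)\ge f'(V)/A$, and hence $p(k)\ge p(V)/A$.
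Thus $p\ge\gamma:=\max\{p_0,p(V)/A^2\}$ on $[k,\infty)$.
Since $u\ge v$, we have $f(u)\ge f(v)\chi_{\{v\ge k\}}(u/v)^\gamma$ a.e.\ in $\RN\times(0,T)$.
As $\gamma-1\ge(1-1/p_0)\gamma$, Lemma~\ref{LBC} yields
\begin{equation}\label{high}
\calG[f(v)\chi_{\{v\ge k\}}](t)\le Cv(t)/p(V).
\end{equation}
Combining this with \eqref{Jen} and taking the supremum in $x$, we get $tf(V)/V\le C/p(V)$.
On $\{v<k\}$ we have $f(v)\le f(k_0)+vf(V)/V\le(1+v)f(V)/V$, because $V$ is large. Therefore
\[
\calG[f(v)\chi_{\{v<k\}}](t)\le t\,\frac{f(V)}V(1+v(t))\le\frac{C(1+v(t))}{p(V)}.
\]
Together with \eqref{high}, this gives $\Gamma(u_0)\le C$.

\emph{Sufficiency.}
Let $\Gamma(u_0)<1/(8A^2)$, and put $\theta(t):=1/(2A^2p(V(t)))\le1/2$ for small $t$.
Then $\calG[f(v)]\le\theta(1+v)/4$ for small $t$.
By \eqref{Jen} with $k=k_0$ we have $t(f(V)-f(k_0))\le\theta(1+V)/4$, and hence $t/\theta(t)\to0$.

Let $\bar u:=v+\theta(1+v)$, which lies in the spaces of Definition~\ref{D1}.
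The last condition in \eqref{f2} implies $f(\eta+\eta/(Ap(\eta)))\le2f(\eta)$ for $\eta\ge k_0$.
Where $v\ge k_0$, we have $p(v)\le Ap(V)$, so that $\theta(1+v)\le v/(Ap(v))$ and $f(\bar u)\le2f(v)$.
Elsewhere $\bar u\le2k_0$. Thus, for small $t$,
\[
\calF[\bar u]\le v+2\calG[f(v)]+tf(2k_0)\le v+\tfrac12\theta(1+v)+\tfrac12\theta\le\bar u,
\]
and $u_0$ is admissible.
\end{proof}

\section{Summary and problems}
For every continuous, nonnegative and nondecreasing $f$, Theorem~\ref{THA} reduces solvability in rearrangement and dilation invariant classes to the scalar equation \eqref{V}.
For such $f$, Question (B) has an explicit answer for all Young functions (Theorem~\ref{THC}) and for the classes $J(u_0)\in\cLul$ and $J(u_0)\in\Lul$ under \eqref{J1} and \eqref{J2} (Theorem~\ref{THB}).
Question (A) is answered up to a dilation for radially nonincreasing functions and every $f$ (Theorem~\ref{THA}), and for all functions under \eqref{f2} (Theorem~\ref{THD}).

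We do not determine the exact critical dilation of an individual initial function. Two further questions remain open.

\begin{problem}
Can all admissible initial functions be characterized up to a dilation when $f$ satisfies only \eqref{f}?
\end{problem}

\begin{problem}
When \eqref{J2} fails, Corollary~\ref{CA} still applies, but by Remark~\ref{RB}~(iii) the condition $\Lambda(f,J)<\infty$ need not be necessary. Is there a criterion in closed form for every convex $J$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{BP85} P. Baras and M. Pierre, Crit\`ere d'existence de solutions positives pour des \'equations semi-lin\'eaires non monotones, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 2} (1985), 185--212.
\bibitem{BC98} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, Boll. Unione Mat. Ital. (8) {\bf 1-B} (1998), 223--262.
\bibitem{DP} G. Y. Diebou and N. C. Phuc, Optimal global well-posedness for semilinear heat equations, arXiv:2610.27365.
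\bibitem{FHIL23} Y. Fujishima, K. Hisa, K. Ishige and R. Laister, Solvability of superlinear fractional parabolic equations, J. Evol. Equ. {\bf 23} (2023); arXiv:2204.08243.
\bibitem{FHIL24} Y. Fujishima, K. Hisa, K. Ishige and R. Laister, Local solvability and dilation-critical singularities of supercritical fractional heat equations, J. Math. Pures Appl. {\bf 186} (2024); arXiv:2308.05240.
\bibitem{FHL} Y. Fujishima, K. Hisa and R. Laister, Well-posedness of heat equations with nonlinearities of arbitrarily rapid growth, arXiv:2504.06104.
\bibitem{FI18} Y. Fujishima and N. Ioku, Existence and nonexistence of solutions for the heat equation with a superlinear source term, J. Math. Pures Appl. {\bf 118} (2018), 128--158.
\bibitem{GV20} A. Grigor'yan and I. E. Verbitsky, Pointwise estimates of solutions to nonlinear equations for nonlocal operators, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 20} (2020), 721--750.
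\bibitem{HI18} K. Hisa and K. Ishige, Existence of solutions for a fractional semilinear parabolic equation with singular initial data, Nonlinear Anal. {\bf 175} (2018), 108--132.
\bibitem{IIK} N. Ioku, K. Ishige and T. Kawakami, Existence of solutions to a fractional semilinear heat equation in uniformly local weak Zygmund type spaces, arXiv:2402.14319.
\bibitem{KV99} N. J. Kalton and I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, Trans. Amer. Math. Soc. {\bf 351} (1999), 3441--3497.
\bibitem{LRSV16} R. Laister, J. C. Robinson, M. Sier\.z\c{e}ga and A. Vidal-L\'opez, A complete characterisation of local existence for semilinear heat equations in Lebesgue spaces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 33} (2016), 1519--1538.
\bibitem{M21} Y. Miyamoto, A doubly critical semilinear heat equation in the $L^1$ space, J. Evol. Equ. {\bf 21} (2021); arXiv:1912.11204.
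\bibitem{MS} Y. Miyamoto and M. Suzuki, Thresholds on growth of nonlinearities and singularity of initial functions for semilinear heat equations, arXiv:2104.14773.
\bibitem{RS13} J. C. Robinson and M. Sier\.z\c{e}ga, Supersolutions for a class of semilinear heat equations, Rev. Mat. Complut. {\bf 26} (2013), 341--360.
\bibitem{W80} F. B. Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$, Indiana Univ. Math. J. {\bf 29} (1980), 79--102.
\end{thebibliography}

\end{document}
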